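\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Equal exponent patterns at an arbitrary shift]{Almost primes, additive triples, and equal exponent patterns at an arbitrary shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note is a companion to the paper \cite{GGPPSY} of Goldston, Graham, Panidapu, Pintz, Schettler, and Y{\i}ld{\i}r{\i}m on the equation $d(x)=d(x+n)$, where $d$ counts divisors. Erd\H{o}s and Mirsky conjectured that it has infinitely many solutions when $n=1$. Heath-Brown \cite{HB} proved this, without determining the common value. Goldston, Graham, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GGPY11} then fixed that value, and even the exponents in the factorizations of $x$ and $x+n$, provided that $n$ is even or that some product of twin primes fails to divide $n$. The main result of \cite{GGPPSY} removes the proviso: for every $n\geq 1$ there are infinitely many $x$ for which $x$ and $x+n$ both have exponent pattern
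\begin{equation}\label{main}
\begin{cases}
\{2,1,1,1,1\} & \text{if $2\mid n$ or $15\nmid n$,}\\
\{3,2,1,1,1,1,1\} & \text{otherwise.}
\end{cases}
\end{equation}
The aim here is a shorter proof of \eqref{main} from the same single input, the sieve theorem quoted below as Theorem \ref{sieve}.

The proof in \cite{GGPPSY} uses a theorem on adjoining primes, four subcases for the first line of \eqref{main}, each with its own linear forms and admissibility check, and a further construction with two cases for the second line. We replace the adjoining theorem and those checks by one argument, Theorem \ref{triple}, which turns a suitable equation $a+b=c$ into a result on exponent patterns. The first line of \eqref{main} then comes from $2+3=5$. The second comes from an equation with terms $2u_1$, $3u_2$, $5u_3$, chosen so that no cases arise.

Several ideas are borrowed. Forms with slopes $2,3,5$, the use of congruences to force prime factors into them, and a preliminary appeal to the sieve theorem to find a substitute for twin primes all go back to \cite{GGPY11}. Matching the two coefficients of each form and then padding with new primes is the strategy of \cite{GGPPSY}. What is added is the uniform treatment in Theorem \ref{triple} and the construction in Section \ref{odd}. A closing remark, not needed for \eqref{main}, combines Theorem \ref{triple} with a theorem of Vinogradov type to get $\{2,1,1,1,1\}$ for all $n$.

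\section{Notation and Preliminaries}

We write $v_p(x)$ for the exponent of the prime $p$ in $x$. The \emph{exponent pattern} of $x\geq 1$ is the multiset of the nonzero $v_p(x)$. Containment of patterns takes multiplicity into account, and a union adds multiplicities. An \emph{$E_2$ number} is a product of two distinct primes. A \emph{linear form} is a polynomial $am+b$ with integer coefficients and $a>0$. Three distinct linear forms are \emph{admissible} if, for each prime $p$, there is an integer at which none of them is divisible by $p$.

The following result was proved in \cite{GGPY09}. It is stated in this form as the Basic Theorem of \cite{GGPY11}.

\begin{thm}\label{sieve}
Given an admissible triple of linear forms and a constant $C$, some two of the forms have the following property: at infinitely many integers, both of their values are $E_2$ numbers with all prime factors greater than $C$.
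\end{thm}

To use it for a shift $n$, we need the arithmetic data in the next theorem.

\begin{thm}[Additive Triples]\label{triple}
Let $n$ be a positive integer and $\mathscr{P}$ an exponent pattern. Suppose that
\begin{enumerate}
\item[(a)] $a_1,a_2,a_3$ are pairwise coprime squarefree positive integers, one of them is the sum of the other two, and $3\mid na_1a_2a_3$;
\item[(b)] $r_1,r_2,r_3$ are pairwise coprime positive integers, $\gcd(r_i,a_in)=1$ for each $i$, and $2\mid nr_1r_2r_3$.
\end{enumerate}
Put $g_i=\gcd(a_i,n)$, but double this if $a_i$ is even and $n\equiv 2\pmod 4$. Suppose also that
\begin{enumerate}
\item[(c)] for each $i$, the two numbers $a_jg_ir_i$ with $j\neq i$ have the same exponent pattern, and it is contained in $\mathscr{P}$.
\end{enumerate}
Then $x$ and $x+n$ both have exponent pattern $\mathscr{P}\cup\{1,1\}$ for infinitely many positive integers $x$.
\end{thm}

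\begin{proof}
After multiplying each $r_i$ by suitable powers of new primes, we may assume that all six numbers $a_jg_ir_i$ have pattern exactly $\mathscr{P}$. Write $s_i=g_ir_i$, and relabel so that $a_3=a_1+a_2$. Choose integers $b_1,b_2$ with $a_1b_2-a_2b_1=1$, and set $b_3=b_1+b_2$. Then $|a_ib_j-a_jb_i|=1$ for all $i\neq j$. Hence $\gcd(a_i,b_i)=1$, and the forms $L_i(m)=a_im+b_in$ satisfy
\begin{equation}\label{rel}
|a_jL_i-a_iL_j|=n \qquad (i\neq j).
\end{equation}
We claim that for every prime $p$ there is an integer $m_p$ with
\begin{equation}\label{local}
v_p(L_i(m_p))=v_p(s_i) \qquad (i=1,2,3).
\end{equation}
Note that the prime factors of the $g_i$ divide $n$, while those of the $r_i$ do not.

\medskip
\noindent\textbf{Primes dividing some $r_i$.} As $\gcd(a_i,r_i)=1$, we can solve $L_i(m_p)\equiv r_i\pmod{r_i^2}$. This gives \eqref{local} for the index $i$. By \eqref{rel}, the other two values are prime to $p$, as required.

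\medskip
\noindent\textbf{Primes dividing $n$.} We take $m_p=\pm1$. Since $L_i(\pm1)\equiv\pm a_i\pmod n$, either sign works for the indices with $p\nmid a_i$. At most one index has $p\mid a_i$. For that index, either sign works if $p=2$ and $4\mid n$. Otherwise both $L_i(1)$ and $L_i(-1)$ are divisible by $p^e$, where $e=v_p(g_i)$; when $p=2$ this is because $a_i\equiv b_in\equiv 2\pmod 4$. Their difference $2a_i$ is not divisible by $p^{e+1}$, so one of the signs works.

\medskip
\noindent\textbf{All other primes.} Here $p\neq 2$ by (b), and we need $m_p$ to avoid the roots of the $L_i$ modulo $p$. The form $L_i$ has one root if $p\nmid a_i$ and none if $p\mid a_i$. So there are at most three roots, and by (a) at most two when $p=3$. This proves the claim.

\medskip
Let $M=s_1s_2s_3$. By the Chinese Remainder Theorem, choose $m_0$ with $m_0\equiv m_p\pmod{p^{v_p(M)+1}}$ for every prime $p\mid M$. By \eqref{local}, the forms
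\[
K_i(t)=L_i(Mt+m_0)/s_i
\]
have integer coefficients. They are admissible: take $t=0$ if $p\mid M$, and solve $Mt+m_0\equiv m_p\pmod p$ if $p\nmid M$. Theorem \ref{sieve} now gives $i\neq j$ and infinitely many $t$ for which $K_i(t)$ and $K_j(t)$ are $E_2$ numbers prime to $a_1a_2a_3M$. For these $t$, the integers $a_js_iK_i(t)$ and $a_is_jK_j(t)$ have pattern $\mathscr{P}\cup\{1,1\}$, and they differ by $n$ by \eqref{rel}.
\end{proof}

\section{Shifts which are Even or Not Multiples of 15}

\begin{thm}\label{first}
If the positive integer $n$ is even or is not a multiple of $15$, then $x$ and $x+n$ both have exponent pattern $\{2,1,1,1,1\}$ for infinitely many positive integers $x$.
\end{thm}

\begin{proof}
We apply Theorem \ref{triple} with $\mathscr{P}=\{2,1,1\}$. In each case (a) and (b) are immediate.

If $n$ is even, take $(a_1,a_2,a_3)=(2,3,5)$ and $r_1=r_2=r_3=1$. The three pairs in (c) are
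\[
(3g_1,\,5g_1),\qquad (2g_2,\,5g_2),\qquad (2g_3,\,3g_3),
\]
where $g_1\in\{2,4\}$, $g_2\in\{1,3\}$, and $g_3\in\{1,5\}$. Thus (c) holds.

If $n$ is odd, write $\{3,5\}=\{p,q\}$ with $p\nmid n$. Take $(a_1,a_2,a_3)=(2,p,q)$ and $(r_1,r_2,r_3)=(1,1,2p)$. The pairs are now
\[
(p,\,q),\qquad (2,\,q),\qquad (2^2pg_3,\,2p^2g_3),
\]
where $g_3\in\{1,q\}$. Again (c) holds.
\end{proof}

\section{Shifts which are Odd}\label{odd}

The last argument needed a prime factor of $a_2$ that does not divide $n$. When $15\mid n$, we supply such primes by enlarging the terms $2$, $3$, $5$.

\begin{thm}\label{second}
If the positive integer $n$ is odd, then $x$ and $x+n$ both have exponent pattern $\{3,2,1,1,1,1,1\}$ for infinitely many positive integers $x$.
\end{thm}

\begin{proof}
Fix an $E_2$ number $u$ prime to $30n$, and consider
\[
F_1=15m+4u,\qquad F_2=10m+u,\qquad F_3=6m+u.
\]
Each form has coprime coefficients, and so at most one root modulo any prime. The values $19u$, $11u$, $7u$ at $m=u$ are prime to $6$. Hence the triple is admissible. Moreover,
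\begin{equation}\label{aux}
2F_1-3F_2=5u,\qquad 2F_1-5F_3=3u,\qquad 5F_3-3F_2=2u.
\end{equation}
By Theorem \ref{sieve}, there is an $m$ for which two values $u_i=F_i(m)$ and $u_j=F_j(m)$ are $E_2$ numbers with prime factors greater than $30nu$. They are coprime by \eqref{aux}. For the remaining index $k$, put $u_k=u$. Whichever pair occurred, \eqref{aux} says that one of
\[
a_1=2u_1,\qquad a_2=3u_2,\qquad a_3=5u_3
\]
is the sum of the other two.

Write $u_1=p_1q_1$, $u_2=p_2q_2$, and $u_3=p_3q_3$. These six primes are distinct and do not divide $30n$. So (a) holds, and (b) holds for
\[
r_1=1,\qquad r_2=(p_1p_3)^2,\qquad r_3=(2p_2)^2.
\]
We have $g_1=1$, $g_2\in\{1,3\}$, and $g_3\in\{1,5\}$. The pairs in (c) are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|l}
i & \multicolumn{2}{c|}{a_jg_ir_i\quad (j\neq i)} & \text{common pattern}\\ \hline
1 & 3p_2q_2 & 5p_3q_3 & \{1,1,1\}\\
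2 & p_1^3p_3^2\cdot 2q_1g_2 & p_3^3p_1^2\cdot 5q_3g_2 & \{3,2,1,1\}\text{ or }\{3,2,1,1,1\}\\
3 & 2^3p_2^2\cdot p_1q_1g_3 & p_2^3\,2^2\cdot 3q_2g_3 & \{3,2,1,1\}\text{ or }\{3,2,1,1,1\}
\end{array}
\]
Theorem \ref{triple} with $\mathscr{P}=\{3,2,1,1,1\}$ finishes the proof.
\end{proof}

Theorems \ref{first} and \ref{second} together give \eqref{main}.

\begin{rem}
With one more citation, the pattern $\{2,1,1,1,1\}$ can be obtained for \emph{every} $n$, so that $d(x)=d(x+n)=48$ infinitely often. For odd $n$, this conclusion was reached in \cite{GGPY11} under the twin prime hypothesis mentioned in the introduction.

The result we cite is the following. If $c_1,c_2,c_3$ are pairwise coprime positive integers and one of them is even, then $c_1p_1+c_2p_2=c_3p_3$ has $\gg N^2/(\log N)^3$ solutions in primes up to $N$, for large $N$. This comes from Vinogradov's method. It follows from the unconditional case of \cite[Theorem 1.8]{GT} with one equation in three unknowns, since the conditions on the $c_i$ give a solution in nonzero residues modulo every prime. Only $O(N)$ solutions have a repeated prime or a prime below a fixed bound.

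By Theorem \ref{first}, we may assume that $n$ is odd. Let $\ell<\ell'$ be the two smallest odd primes not dividing $n$, so that $3\mid n\ell$. Solve $2p_1+\ell p_2=\ell'p_3$ in distinct primes greater than $\ell'n$. Then (a) and (b) hold with
\[
(a_1,a_2,a_3)=(2p_1,\ \ell p_2,\ \ell'p_3),\qquad (r_1,r_2,r_3)=(1,1,2\ell).
\]
Every $g_i$ equals $1$, and the pairs in (c) are
\[
(\ell p_2,\,\ell'p_3),\qquad (2p_1,\,\ell'p_3),\qquad (2^2\ell p_1,\,2\ell^2p_2).
\]
So Theorem \ref{triple} applies with $\mathscr{P}=\{2,1,1\}$.
\end{rem}

\end{document}
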